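\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{out*}{Outline}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Gri}{\mathfrak{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
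\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Grothendieck pairs, uniform perfectness, and bounded cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give Grothendieck pairs $N \lhd G$ in which $N$ is uniformly perfect, while $G$ has many quasimorphisms and infinite-dimensional bounded cohomology in every degree at least two. The group $N$ can be taken amenable and torsion. Alternatively, it can be taken to have property (T) and trivial second bounded cohomology. This strengthens a theorem of Fournier-Facio and settles two of his questions: neither uniform perfectness nor infinite-dimensionality of second bounded cohomology is a profinite invariant. We also find a Grothendieck pair with amenable subgroup and Kazhdan overgroup, as asked by Kionke and Schesler. The proofs use the commuting left and right regular representations of finite approximations of a group.
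\end{abstract}

\section{Introduction}

An inclusion $N \to G$ of finitely generated residually finite groups is a \emph{Grothendieck pair} if the induced map $\widehat N \to \widehat G$ of profinite completions is an isomorphism. A property that holds for only one member of such a pair cannot be read off from finite quotients: it is not a \emph{profinite invariant}. Fournier-Facio \cite{FF} recently found a Grothendieck pair $N \lhd G$ in which $G$ has an infinite-dimensional space of homogeneous quasimorphisms and a general type action on a tree, whereas $N$ has vanishing stable commutator length ($\scl$), contains no non-abelian free group, and has properties NL and FW$_\infty$. Here \emph{NL} means that no action on a hyperbolic space has a loxodromic element, and \emph{FW$_\infty$} means that every action on a finite-dimensional CAT(0) cube complex fixes a point. We strengthen the conclusions on both groups.

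\begin{mainthm}
There are Grothendieck pairs $N_1 \lhd G_1$ and $N_2 \lhd G_2$ with the following properties.
\begin{itemize}
\item $N_1$ and $N_2$ are uniformly perfect, have trivial second bounded cohomology, and have properties NL and FW$_\infty$.
\item $N_1$ is an amenable torsion group. In particular $H^n_b(N_1) = 0$ for all $n \geq 1$.
\item $N_2$ has property (T), so it fixes a point whenever it acts on a CAT(0) cube complex, of finite or infinite dimension. It is a product of finitely many abelian subgroups, and all of its real-valued conjugation-invariant norms are bounded.
\item $G_1$ and $G_2$ have infinite-dimensional $H^n_b$ for every $n \geq 2$. Each has an infinite-dimensional space of homogeneous quasimorphisms, unbounded $\scl$, and a general type action on a tree.
\end{itemize}
\end{mainthm}

Bounded cohomology is always taken with trivial real coefficients. A torsion group has vanishing $\scl$, no unbounded quasimorphisms and no non-trivial free subgroups, so the first pair alone satisfies every conclusion of the Main Theorem of \cite{FF}. Let us compare the additional conclusions with earlier work.

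\subsection*{Uniform perfectness and bounded cohomology}

Write $\cw(H)$ for the least $\ell$ such that every element of $H$ is a product of $\ell$ commutators, or $\infty$ if there is none. The group $H$ is \emph{uniformly perfect} if $\cw(H) < \infty$. This implies that $\scl$ vanishes, but it is a condition on all elements rather than on their high powers. For this reason it is not reached by the Dehn fillings of \cite{FF}, and its profinite invariance is left open in \cite[Remark 5.2]{FF}. Each of our pairs shows that it is not a profinite invariant.

\medskip

Echtler and Kammeyer \cite{EK} found profinitely isomorphic lattices whose second bounded cohomology has dimension $0$ and $1$ respectively. Echtler \cite{Ech} showed that a Grothendieck pair need not induce an isomorphism on $H^2_b$; in his example both spaces are infinite-dimensional. Whether infinite-dimensionality of $H^2_b$ is a profinite invariant is asked in \cite[Remark 5.4]{FF}. It is not: along $N_1 \to G_1$ the dimension jumps from zero to infinity, in all degrees $n \geq 2$ at once.

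\subsection*{Fixed point properties and amenability}

Lattices show that properties (T) and FA are not profinite invariants \cite{Aka, CLRS}. As observed in \cite{FF}, the examples of \cite{CLRS} also deal with actions on arbitrary CAT(0) cube complexes. These are not Grothendieck pairs. The Grothendieck pairs of Bridson \cite{Bri24} and Fournier-Facio \cite{FF} separate fixed point properties for CAT(0) spaces and cube complexes of finite dimension. Cotton-Barratt \cite[Theorem B]{CB} showed that property (T) does not pass from the subgroup to the overgroup of a Grothendieck pair, provided that all hyperbolic groups are residually finite. A counterexample to that hypothesis has since been announced \cite{OAI}. The pair $N_2 \to G_2$ gives the conclusion unconditionally.

\medskip

Grothendieck pairs with amenable subgroup and non-amenable overgroup are due to Kionke and Schesler \cite{KS1}. In our first pair the amenable subgroup is moreover normal, which lets the overgroup inherit quasimorphisms and actions from the quotient. In \cite[Theorem 10.2]{KS2} the same authors arranged for the overgroup to have property $(\tau)$, and they asked whether property (T) is possible \cite[Question 10.4]{KS2}. Theorem \ref{amenableT} shows that it is.

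\subsection*{Method}

Our groups lie between the direct sum and the direct product of a sequence of finite simple groups. This idea goes back to B.~H.~Neumann \cite{Neu}, and Pyber \cite{Pyb} and Kassabov--Nikolov \cite{KN} used it to control profinite completions. Dense Kazhdan subgroups of such products were obtained from elementary matrices by Kassabov \cite{Kas} and Ershov--Jaikin-Zapirain \cite{EJ}. Mimura \cite{Mim} combined these with finite approximations of groups, and his constructions are the closest to ours.

What we add is a way of extending such a group by a large group of outer automorphisms. Suppose that $L$ is approximated by finite groups $L_i$. We build $N$ from \emph{left} translations of $\mathbb{F}_2[L_i]^n$, together with some auxiliary operators. A group $Q$ acting by \emph{right} multiplication then normalises $N$, and if $Q$ has no finite quotients, adjoining it does not change the profinite completion. Since the action is linear, $Q$ need only embed in $\GL_n(\mathbb{F}_2[L])$, and not in $L$. This is how an amenable torsion group $L$ can be paired with a group $Q$ that maps onto a free product.

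\begin{out*}
Section \ref{s:prelim} fixes notation and lists the results that we quote. Section \ref{s:first} contains the construction just sketched, and Section \ref{s:input} produces the groups $L$ and $Q$ to which it is applied. Section \ref{s:T} treats property (T) and completes the proof of the Main Theorem. Section \ref{s:remarks} comments on the scope of the method.
\end{out*}

\section{Preliminaries}
\label{s:prelim}

Throughout, $k = \mathbb{F}_2$ and $[a,b] = aba^{-1}b^{-1}$. Wreath products are regular and restricted. A group \emph{has no finite quotients} if all of its finite quotients are trivial.

\subsection{Bounded cohomology}

We use the following facts, and refer to \cite{Fri} for background.

\begin{theorem}
\label{bc}
Let $K$ be a normal subgroup of a group $H$.
\begin{enumerate}
\item If $K$ is amenable, then $H^n_b(H/K) \to H^n_b(H)$ is an isomorphism for all $n$ \cite{Fri}.
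\item The sequence $0 \to H^2_b(H/K) \to H^2_b(H) \to H^2_b(K)$ is exact \cite{Bou}.
\item If $H$ is uniformly perfect, then its homogeneous quasimorphisms vanish, and $H^2_b(H) \to H^2(H;\R)$ is injective \cite{Fri}.
\item If every finitely generated subgroup of $H$ commutes elementwise with one of its conjugates, then $H^2_b(H) = 0$ \cite{FFL}.
\item If $H$ is acylindrically hyperbolic, for instance a free product of two infinite groups, then its space of homogeneous quasimorphisms, $H^2_b(H)$ and $H^3_b(H)$ are infinite-dimensional \cite{BF, FPS}.
\end{enumerate}
\end{theorem}

\subsection{Grothendieck pairs}

Let $V_1, V_2, \ldots$ be finite-dimensional $k$-vector spaces with $3 \leq \dim V_1 < \dim V_2 < \cdots$. The groups $B_i = \GL(V_i)$ are pairwise non-isomorphic non-abelian finite simple groups. Put
\[\Pi = \prod_i B_i, \qquad B = \bigoplus_i B_i.\]
The next lemma is the standard mechanism behind \cite{Pyb, KN}.

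\begin{lemma}
\label{frame}
If $B \leq H \leq \Pi$, then the natural map $\widehat H \to \Pi \times \widehat{H/B}$ is an isomorphism.
\end{lemma}

\begin{proof}
A homomorphism from $H$ to a finite group kills every $B_i$ of sufficiently large order, so it factors through $H/\bigoplus_{i > m} B_i$ for some $m$. Since $B \leq H$, the natural map from this quotient to $B_1 \times \cdots \times B_m \times H/B$ is an isomorphism. Now take profinite completions and pass to the inverse limit over $m$.
\end{proof}

\begin{definition}
A short exact sequence $1 \to N \to G \to Q \to 1$ is \emph{admissible} if $N \to G$ is a Grothendieck pair and $H^n_b(Q) \to H^n_b(G)$ is injective for all $n$.
\end{definition}

\begin{proposition}
\label{criterion}
Let $B \leq N \leq \Pi$ with $N$ finitely generated, and put $\bar N = N/B$. Let $Q \leq \Pi/B$ be a finitely generated group with no finite quotients, which normalises $\bar N$ and meets it trivially. If $G \leq \Pi$ is the preimage of $\bar N \rtimes Q$, then $1 \to N \to G \to Q \to 1$ is admissible.
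\end{proposition}

\begin{proof}
The group $G$ is finitely generated because $N$ and $Q$ are, and residually finite because $\Pi$ is. By Lemma \ref{frame}, it suffices to compare the completions of $\bar N$ and $\bar N \rtimes Q$. The map between them is surjective, because $Q$ dies in every finite quotient. Every finite-index subgroup of $\bar N$ contains a characteristic finite-index subgroup $C$. The action of $Q$ on the finite group $\bar N/C$ is trivial, so $\bar N \to \bar N/C$ extends to $\bar N \rtimes Q$. This proves injectivity.

Finally, $Q$ is a retract of $G/B$, and $B$ is locally finite. Theorem \ref{bc}(1) then gives the statement on bounded cohomology.
\end{proof}

\subsection{Finite approximations}
\label{s:lef}

A group is \emph{LEF} if each finite subset admits an injection into a finite group that respects all products defined within the subset. This class is closed under subgroups, direct products and wreath products \cite{VG}. It contains $\Pi/B$, as one sees by projecting lifts of a finite subset to finitely many far away coordinates.

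Let $L$ be an infinite LEF group with a finite symmetric generating set $\Sigma$. An \emph{approximation} of $L$ is a sequence of maps $\phi_i \colon L \to L_i$ to finite groups, with $\phi_i(1) = 1$ and $3 \leq |L_1| < |L_2| < \cdots$, such that for any $g, h \in L$ and all sufficiently large $i$,
\[\phi_i(gh) = \phi_i(g)\phi_i(h), \qquad \phi_i(g) \neq \phi_i(h) \text{ if } g \neq h.\]
We may assume that $\phi_i$ is injective on $\Sigma \cup \{1\}$ and that $\phi_i(\Sigma)$ generates $L_i$. To arrange this, replace $L_i$ by $\langle \phi_i(\Sigma) \rangle$, redefine $\phi_i(g)$ to be $1$ when it falls outside this subgroup (for each $g$ this happens finitely often), and pass to a subsequence.

Given an approximation, set
\[A_i = \End_k(k[L_i]), \qquad A = \bigoplus_i A_i, \qquad \cM = \Big(\prod_i A_i\Big)\Big/A.\]
For $g, x, y \in L$, define operators on $k[L_i]$ by their effect on basis vectors $z \in L_i$:
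\[\lambda_i(g) z = \phi_i(g) z, \qquad \rho_i(g) z = z \phi_i(g)^{-1}, \qquad \eps^i_{x,y} z = \delta_{z, \phi_i(y)}\, \phi_i(x).\]
Let $\lambda(g), \rho(g), \eps_{x,y} \in \cM$ be the classes of these sequences. Then $\lambda$ and $\rho$ extend to ring homomorphisms $k[L] \to \cM$ with commuting images, the $\eps_{x,y}$ are non-zero, and
\begin{equation}
\label{units}
\begin{gathered}
\eps_{x,y}\eps_{x',y'} = \delta_{y,x'}\, \eps_{x,y'}, \\
\lambda(g)\rho(h)\eps_{x,y} = \eps_{gxh^{-1},y}, \qquad \eps_{x,y}\lambda(g)\rho(h) = \eps_{x,g^{-1}yh}.
\end{gathered}
\end{equation}
Indeed, each individual identity holds in $A_i$ for all large $i$. It follows that the span $\cF$ of the $\eps_{x,y}$ is the algebra of finitely supported $L \times L$ matrices over $k$, and that
\begin{equation}
\label{faithful}
k[L] \to \cM, \quad a \mapsto \rho(a)\eps_{x,x}, \quad \text{is injective for every } x \in L.
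\end{equation}

We will always take $V_i = k[L_i]^n$ for a fixed $n$, so that $B_i = \GL_n(A_i)$ and $\Pi/B = \GL_n(\cM)$. Units of $\cM$ are regarded as scalar matrices. By \eqref{faithful}, applying $\rho$ to each entry embeds $\GL_n(k[L])$ in $\Pi/B$. In particular $\GL_n(k[L])$ is LEF.

\subsection{Commutators and elementary matrices}

Note that $\cw(H) \leq \cw(K) + \cw(H/K)$ whenever $K \lhd H$.

\begin{theorem}[\cite{Tho}]
\label{thompson}
For $d \geq 3$, every element of $\GL_d(k)$ is a commutator.
\end{theorem}

The following trick is due to Burago, Ivanov and Polterovich \cite{BIP}.

\begin{lemma}
\label{displace}
Let $K \leq H$. Suppose that for every $m$ there is $t \in H$ such that the groups $t^j K t^{-j}$, $0 \leq j \leq m$, commute pairwise. Then every element of $[K,K]$ is a product of two commutators in $H$.
\end{lemma}

\begin{proof}
Let $h = c_1 \cdots c_m$, where $c_j = [a_j,b_j]$ and $a_j, b_j \in K$. Write $x^{(j)} = t^j x t^{-j}$ and put $u = \prod_{j=0}^{m-1} (c_{j+1} \cdots c_m)^{(j)}$. Then $[u,t] = h \prod_{j=1}^m (c_j^{-1})^{(j)}$, so $h = [u,t]\, [\prod_j a_j^{(j)}, \prod_j b_j^{(j)}]$.
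\end{proof}

Let $R$ be a unital $k$-algebra. The group $E_n(R)$ is generated by the elementary matrices $e_{jl}(r)$, where $j \neq l$ and $r \in R$. They satisfy
\begin{equation}
\label{steinberg}
[e_{jh}(r), e_{hl}(r')] = e_{jl}(rr') \qquad (j, h, l \text{ distinct}).
\end{equation}
Since $\GL_d(k) = E_d(k)$ for all $d$, this relation gives $E_n(A_i) = B_i$ for $n \geq 2$. The \emph{length} of an element of $E_n(R)$ is its word length in the elementary matrices. For $u, v \in R^\times$, setting $w(u) = e_{12}(u)e_{21}(u^{-1})e_{12}(u)$, we have Whitehead's identities
\begin{equation}
\label{whitehead}
\begin{gathered}
\diag(u,u^{-1}) = w(u)w(1), \\
\diag([u,v],1) = \diag(u,u^{-1}) \diag(v,v^{-1}) \diag((vu)^{-1},vu).
\end{gathered}
\end{equation}
So $\diag([u,v],1,\ldots,1)$ has length at most $18$. Also, $E_n(R)$ contains every diagonal matrix with entries in $[R^\times,R^\times]$.

\begin{theorem}[\cite{EJ}]
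\label{EJ}
If $R$ is a finitely generated unital ring and $n \geq 3$, then $E_n(R)$ has property (T). In particular, it is finitely generated.
\end{theorem}

\begin{proposition}
\label{laurent}
The group $\Delta = \SL_5(k[t^{\pm 1}])$ is generated by elementary matrices, with bounded length. The map $\St_5(k[t^{\pm 1}]) \to \Delta$ from the Steinberg group is an isomorphism, and $H^2_b(\Delta) = 0$.
\end{proposition}

\begin{proof}
The first statement holds for $\SL_5(k[t])$ by \cite{Nic}. Clearing denominators and row reducing over $k[t]$, we write any element of $\Delta$ as $hb$, with $h \in \SL_5(k[t])$ and $b \in \Delta$ upper triangular. The length of $b$ is bounded, by \eqref{whitehead}.

The kernel of $\St_5(k[t^{\pm 1}]) \to \Delta$ is the stable group $K_2(k[t^{\pm 1}])$, because stability for one-dimensional noetherian rings holds from size $4$ onwards \cite{vdK}. This group is $K_2(k) \oplus K_1(k) = 0$ by \cite{Qui}. Central extensions of $\St_5$ split \cite[\S 5]{Mil}, so $H^2(\Delta;\R) = 0$. Since $\Delta$ is uniformly perfect by \eqref{steinberg}, Theorem \ref{bc}(3) applies.
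\end{proof}

\section{A first construction}
\label{s:first}

Keep the notation of Section \ref{s:lef}, and fix $n \geq 2$. Let $\Phi \leq \GL_n(\cM)$ be the group of invertible elements of $1 + M_n(\cF)$. It is the directed union, over finite sets $F \subset L$, of the groups $\Phi_F \cong \GL_{n|F|}(k)$ that involve only the $\eps_{x,y}$ with $x, y \in F$. Hence $\Phi$ is infinite, simple and locally finite, and $\cw(\Phi) = 1$ by Theorem \ref{thompson}. By \eqref{units}, it is normalised by the commuting groups $\lambda(L)$ and $\rho(\GL_n(k[L]))$, and $\lambda(g)\Phi_F\lambda(g)^{-1} = \Phi_{gF}$.

\begin{lemma}
\label{fg}
The preimage $N \leq \Pi$ of $\Phi\lambda(L)$ is finitely generated.
\end{lemma}

\begin{proof}
Put $F = \Sigma \cup \{1\}$. The space $V_i$ has basis $L_i \times \{1,\ldots,n\}$. Let $\GL(k[F]^n)$ act on the span of the basis vectors over $\phi_i(F)$, via $\phi_i$, and fix all other basis vectors. Doing this for all $i$ at once gives a finite subgroup $\Theta \leq \Pi$ that lifts $\Phi_F$. Let $N_0 \leq N$ be generated by $\Theta$ and the elements $\tilde s = (\lambda_i(s))_i$ for $s \in \Sigma$. We show that $N_0 = N$.

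The projection of $N_0$ to $B_i$ contains all left translations by $L_i$. Conjugating $\Theta$ by these, we obtain the elementary transvection between any two basis vectors that lie over equal or adjacent vertices of the Cayley graph of $L_i$. This graph is connected, so by \eqref{steinberg} we obtain all elementary transvections, and $N_0$ maps onto $B_i$. The same argument in the Cayley graph of $L$ shows that $N_0$ maps onto $\Phi\lambda(L)$. It remains to see that $B_j \leq N_0$ for each $j$.

Since $L$ is infinite and $L_j$ is finite, some word $w$ in $\Sigma$ is non-trivial in $L$ but evaluates to $1$ under $s \mapsto \phi_j(s)$. Let $w_i \in L_i$ and $\tilde w \in N_0$ be its evaluations under $s \mapsto \phi_i(s)$ and $s \mapsto \tilde s$. Then $w_j = 1$, while $w_i \neq 1$ for large $i$. Choose non-commuting elements $a, b$ in the subgroup $\GL_n(k) \leq \Theta$ supported over $1 \in F$, and put
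\[h = [a, \tilde w b \tilde w^{-1}] \in N_0.\]
The $i$-th coordinate of $h$ is non-trivial exactly when $w_i = 1$. So $h \in B_1 \times \cdots \times B_m$ for some $m$, and its $j$-th coordinate is non-trivial. A subdirect product of pairwise non-isomorphic finite simple groups is the full product, so $N_0$ maps onto $B_1 \times \cdots \times B_m$. The normal closure of $h$ in $N_0$ is therefore its normal closure in this product, and contains $B_j$.
\end{proof}

\begin{theorem}
\label{first}
Let $L$ be an infinite finitely generated LEF group with trivial centre, and let $n \geq 2$. Let $Q \leq \GL_n(k[L])$ be finitely generated with no finite quotients. Then there is an admissible sequence $1 \to N \to G \to Q \to 1$ such that $N$ maps onto $L$ with locally finite kernel, and $\cw(N) \leq \cw(L) + 2$.
\end{theorem}

\begin{proof}
We claim that if $g \in L$ and $q \in Q$ satisfy $\lambda(g)^{-1}\rho(q) \in \Phi$, then $g = 1$ and $q = 1$. Indeed, in this case $\rho(q) - \lambda(g) \in M_n(\cF)$. So for all but finitely many $x \in L$,
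\[\rho(q)\eps_{x,x} = \lambda(g)\eps_{x,x} = \rho(x^{-1}g^{-1}x)\eps_{x,x}.\]
By \eqref{faithful}, $q$ is the scalar matrix $x^{-1}g^{-1}x$ for all these $x$. Thus a coset of the centraliser of $g$ has finite complement in the infinite group $L$. This forces $g$ to be central, and the claim follows.

Let $N$ be as in Lemma \ref{fg}. By the claim, $N/B \cong \Phi \rtimes L$, and $\rho(Q) \cong Q$ meets $N/B$ trivially. Since $\rho(Q)$ normalises $\Phi$ and centralises $\lambda(L)$, Proposition \ref{criterion} gives the admissible sequence. The kernel of $N \to L$ contains $B$, with quotient $\Phi$. Both groups are locally finite, and $\cw(B) = \cw(\Phi) = 1$ by Theorem \ref{thompson}. This gives the remaining statements.
\end{proof}

\section{Amenable torsion groups}
\label{s:input}

We now produce the input for Theorem \ref{first}.

\begin{theorem}
\label{input}
There are finitely generated LEF groups $L$ and $Q \leq \GL_2(k[L])$ such that:
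\begin{itemize}
\item $L$ is infinite, amenable, torsion and uniformly perfect, with trivial centre;
\item $Q$ has no finite quotients and maps onto a free product of two infinite groups;
\item $H^n_b(Q)$ is infinite-dimensional for every $n \geq 2$.
\end{itemize}
\end{theorem}

Two known groups serve as building blocks. The first is an infinite finitely generated simple torsion group $S$ that embeds in the topological full group of a minimal subshift, as constructed by Nekrashevych \cite{Nek}. Such full groups are amenable \cite{JM} and LEF \cite{GM}, and hence so is $S$.

The second is the first Grigorchuk group $\Gri$. It is a finitely generated, residually finite, amenable torsion group with elements of arbitrarily large order \cite{Gri}. Every element of $[\Gri,\Gri]$ is a product of boundedly many commutators \cite{LMU}, and in fact of two \cite{BGL}.

\subsection{A uniformly perfect overgroup}

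\begin{lemma}
\label{overgroup}
Let $H \neq 1$ be a finitely generated, perfect, amenable, torsion, LEF group. Then $H$ embeds in an infinite group $L$ with the same properties that is uniformly perfect and has trivial centre.
\end{lemma}

\begin{proof}
Let $P$ be the kernel of the homomorphism $\Gri^5 \rtimes \Alt(5) \to \Gri/[\Gri,\Gri]$ that multiplies the five coordinates. It has finite index. So $P$ is finitely generated, residually finite, amenable and torsion, and each of its finite-index subgroups has elements of arbitrarily large order.

Let $d_{jl}(g) \in P$ have $g$ in position $j$, $g^{-1}$ in position $l$, and $1$ elsewhere. If $j, l, h$ are distinct and $\pi \in \Alt(5)$ fixes $h$ and sends $j$ to $l$, then
\[d_{jl}(g) = [d_{jh}(g), \pi], \qquad ([g,g'],1,1,1,1) = [d_{12}(g), d_{13}(g')].\]
Every element of $P$ is a product of an element of $[\Gri,\Gri]$ in the first position, four elements $d_{j1}(g_j)$, and an element of $\Alt(5)$. Hence $P$ is uniformly perfect.

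Set $L = H \wr P$. Only uniform perfectness needs an argument. An element of the base lies in the perfect group $H^F$ for some finite $F \subset P$. Choose a finite-index subgroup of $P$ that avoids $FF^{-1} \setminus \{1\}$. For any $m$ it contains an element $t$ of order greater than $m$, and then $F, tF, \ldots, t^mF$ are disjoint. By Lemma \ref{displace}, $\cw(L) \leq \cw(P) + 2$.
\end{proof}

\subsection{Free products in matrix groups}

Put $\Lambda = S * S$ and $W = S \wr S$. We adapt the classical way of finding free products in $\GL_2$ of a polynomial ring, using word length in place of degree.

\begin{lemma}
\label{freeproduct}
The group $\Lambda$ embeds in $\GL_2(k[W])$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a finite symmetric generating set of the acting copy of $S$. For $w \in W$, let $|w|$ be the word length of its projection to that copy. For $g \in S$, let $\dot g$ be the element of the base with value $g$ at the identity and $1$ elsewhere. Put $y_g = (\dot g - 1)\sum_{s \in \Sigma} s$. Since $y_{gh} = y_g + \dot g y_h$, the formulas
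\[\alpha(g) = \begin{pmatrix} \dot g & y_g \\ 0 & 1 \end{pmatrix}, \qquad \beta(g) = \begin{pmatrix} 1 & 0 \\ y_g & \dot g \end{pmatrix}\]
define homomorphisms $S \to \GL_2(k[W])$. Consider a product that applies $\alpha$ and $\beta$ alternately to non-trivial elements $g_1, \ldots, g_m$, where $m \geq 1$. Split each factor into its diagonal and off-diagonal parts. We see that one entry of the product equals $y_{g_1} \cdots y_{g_m}$ plus a sum of elements $w$ with $|w| < m$. So it suffices to find $w$ with $|w| = m$ in the support of
\[y_{g_1} \cdots y_{g_m} = \sum_{\nu_j \in \{0,1\},\ s'_j \in \Sigma} \dot g_1^{\nu_1} s'_1 \cdots \dot g_m^{\nu_m} s'_m.\]

As $S$ is infinite, there is a geodesic word $s_1 \cdots s_m$. Put $w = \dot g_1 s_1 \cdots \dot g_m s_m$. Its base component is supported exactly on the $m$ prefixes $s_1 \cdots s_j$ with $0 \leq j < m$. If a term of the sum equals $w$, then $s'_1 \cdots s'_m$ is a geodesic with the same endpoint, so its $j$-th prefix has length $j$. Comparing supports, all $\nu_j$ equal $1$ and the two words have the same prefixes. Hence $w$ occurs exactly once in the sum.
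\end{proof}

The group $\Lambda$ would suffice for degrees $2$ and $3$. To reach all degrees we enlarge it. Let $S$ act on $X = \{0,1\}^S$ by shifts, preserving the uniform product measure $\mu$. Writing $C(X,\cdot)$ for locally constant functions, define
\[Q = C(X,\Lambda) \rtimes S, \qquad H = W \times (\Alt(5) \wr S).\]

\begin{lemma}
\label{Q}
The group $Q$ is finitely generated, has no finite quotients, maps onto $\Lambda$, and embeds in $\GL_2(k[H])$.
\end{lemma}

\begin{proof}
For a clopen set $Y \subset X$, let $\Lambda_Y$ be the group of functions that are constant on $Y$ and trivial elsewhere. As $\Lambda$ is perfect, $[\Lambda_Y,\Lambda_Z] = \Lambda_{Y \cap Z}$. Let $U = \{x : x(1) = 1\}$. The group generated by $S$, $\Lambda_U$ and $\Lambda_{X \setminus U}$ contains $\Lambda_Y$ for every cylinder $Y$, so it equals $Q$. Thus $Q$ is generated by five copies of $S$, which proves the first two statements. Evaluation at an $S$-fixed point of $X$ gives the third.

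Let $c \in \Alt(5)$ have order $3$, and let $c_u$ be its copy at $u \in S$ in the base of $\Alt(5) \wr S$. The elements $\eta_u = 1 + c_u + c_u^2$ are commuting idempotents, and $s\eta_u s^{-1} = \eta_{su}$. A product of factors $\eta_u$ or $1 - \eta_u$, over distinct $u$, is a tensor product of non-zero elements and so is non-zero. Therefore sending the indicator of $\{x : x(u) = 1\}$ to $\eta_u$ defines an $S$-equivariant unital embedding $C(X,k) \to k[\bigoplus_S \Alt(5)]$.

Write $H = H_0 \rtimes S$, where $H_0 = W \times \bigoplus_S \Alt(5)$. Tensoring with $k[W]$ embeds $C(X,k[W])$ in $k[H_0]$. By Lemma \ref{freeproduct}, we get an $S$-equivariant embedding $C(X,\Lambda) \to \GL_2(k[H_0])$. Extend it to $Q$ by sending $s \in S$ to the scalar matrix $s$. The image of $(f,s)$ has entries in $k[H_0]s$, so the extension is injective.
\end{proof}

\subsection{Bounded cohomology in all degrees}

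The next proof combines two known devices: averaging cocycles over an invariant measure \cite{GG, BM}, and detecting products of bounded classes with $\ell^1$-cycles \cite{Loh, FLM}.

\begin{proposition}
\label{alldegrees}
The space $H^n_b(Q)$ is infinite-dimensional for every $n \geq 2$.
\end{proposition}

\begin{proof}
By Theorem \ref{bc}(5), there are a homogeneous quasimorphism $\varphi$ on $\Lambda$ and an element $g$ with $\varphi(g) = 1$. Put $\omega = [\delta\varphi] \in H^2_b(\Lambda)$. Since $\Lambda$ is perfect, the $1$-chain $(g)$ of the bar complex bounds a finite $2$-chain $b$. As in \cite{Mit},
\[z = b - \sum_{j \geq 0} 2^{-j-1} (g^{2^j}, g^{2^j})\]
is an $\ell^1$-cycle. Homogeneity gives $\langle \omega, z \rangle = \varphi(g) = 1$.

For every group $\Gamma$, slant product with $z$ is a linear map $\sigma \colon H^{*}_b(\Gamma \times \Lambda) \to H^{*-2}_b(\Gamma)$ such that
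\begin{equation}
\label{slant}
\sigma(\xi \times \zeta) = \begin{cases} \langle \zeta, z \rangle\, \xi & \text{if } \deg \zeta = 2, \\ 0 & \text{otherwise.} \end{cases}
\end{equation}
Explicitly, $\sigma$ is dual to $a \mapsto \mathrm{EZ}(a \otimes z)$, where the shuffle map $\mathrm{EZ}$ is $\ell^1$-bounded in each degree. Formula \eqref{slant} holds because, on normalised chains, the Alexander--Whitney map is a left inverse of $\mathrm{EZ}$.

Next, for a bounded left-invariant function $c \colon \Lambda^{m+1} \to \R$, put
\[\tau c\big((f_0,s_0), \ldots, (f_m,s_m)\big) = \int_X c(f_0(x), \ldots, f_m(x))\, d\mu(x).\]
Left multiplication by $(f,s)$ replaces $f_j(x)$ by $f(x)f_j(s^{-1}x)$, so $\tau c$ is $Q$-invariant. As $\tau$ commutes with coboundaries, it induces $\tau \colon H^*_b(\Lambda) \to H^*_b(Q)$.

Write $n = r + 2d$ with $r \in \{2,3\}$ and $d \geq 0$. Let $\Psi = H^3_b(\Lambda)$ if $r = 3$, and let $\Psi = \{\psi \in H^2_b(\Lambda) : \langle \psi, z \rangle = 0\}$ if $r = 2$. In both cases $\Psi$ is infinite-dimensional. We show that the linear map
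\[\Psi \to H^n_b(Q), \qquad \psi \mapsto \tau\psi \cup (\tau\omega)^d\]
is injective. Partition $X$ into non-empty clopen sets $Y_0, \ldots, Y_d$, of measures $\mu_j > 0$. The restriction of $\tau\psi \cup (\tau\omega)^d$ to $\prod_j \Lambda_{Y_j} \cong \Lambda^{d+1}$ is
\[\Big(\sum_{j=0}^d \mu_j \pr_j^*\psi\Big) \cup \Big(\sum_{j=0}^d \mu_j \pr_j^*\omega\Big)^d.\]
Expand this into cross products, using graded commutativity, and apply $\sigma$ to the factors $d, \ldots, 1$ in turn. By \eqref{slant} and the choice of $\Psi$, a term survives only if $\psi$ lies in factor $0$ and each other factor carries exactly one copy of $\omega$. The result is $d!\,\mu_0 \cdots \mu_d\, \psi$, which proves injectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{input}]
The group $H$ is finitely generated, perfect, amenable, torsion and LEF, since these properties pass to wreath products and finite direct products. Let $L \geq H$ be given by Lemma \ref{overgroup}. By Lemma \ref{Q}, $Q$ embeds in $\GL_2(k[L])$, so it is LEF by Section \ref{s:lef}. Its other properties are given by Lemma \ref{Q} and Proposition \ref{alldegrees}.
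\end{proof}

\section{Property (T) and fixed point properties}
\label{s:T}

The second pair comes from the following statement.

\begin{theorem}
\label{second}
Let $Q \neq 1$ be a finitely generated LEF group with no finite quotients. Then there are a finitely generated unital $k$-algebra $\tilde R$ and an admissible sequence $1 \to N \to G \to Q \to 1$ such that:
\begin{itemize}
\item $N = E_5(\tilde R)$, and its elements have bounded length;
\item $H^2_b(N) = 0$.
\end{itemize}
\end{theorem}

\subsection{Fixed point properties}

We first explain how this completes the proof of our main result.

\begin{proof}[Proof of the Main Theorem]
Take $L$ and $Q$ from Theorem \ref{input}. Theorems \ref{first} and \ref{second} give admissible sequences $1 \to N_j \to G_j \to Q \to 1$, for $j = 1$ and $j = 2$ respectively.

By admissibility, $H^n_b(G_j)$ is infinite-dimensional for all $n \geq 2$. The group $G_j$ maps onto $\Lambda$. So it has a general type action on the Bass--Serre tree, and an infinite-dimensional space of homogeneous quasimorphisms by Theorem \ref{bc}(5). By Bavard duality \cite{Bav}, its $\scl$ is unbounded.

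The group $N_1$ is uniformly perfect, amenable and torsion, because $L$ is. Amenability makes its bounded cohomology vanish in positive degrees. Elements of finite order are not loxodromic, which gives NL. As in \cite{FF}, we deduce FW$_\infty$ from a criterion of Genevois \cite[Theorem 5.1]{Gen}: it holds for a finitely generated group if no finite-index subgroup maps onto $\Z$ or has a general type action on a hyperbolic space. A torsion group satisfies both conditions.

The group $N_2$ has property (T) by Theorem \ref{EJ}, and this implies the fixed point property for all CAT(0) cube complexes \cite{Cor}. Since lengths are bounded, $N_2$ is a product of finitely many of the abelian torsion groups $U_{jl} = e_{jl}(\tilde R)$, with repetitions. The identity $e_{jl}(r) = [e_{jh}(r), e_{hl}(1)]$ shows that $N_2$ is uniformly perfect. It also gives $\nu(e_{jl}(r)) \leq 2\nu(e_{hl}(1))$ for any real-valued conjugation-invariant norm $\nu$, so $\nu$ is bounded.

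Finally, let $N_2$ act on a hyperbolic space. By the classification of such actions \cite[Section 3]{CCMT}, a group with no loxodromics either has bounded orbits or fixes exactly one boundary point. This applies to the groups $U_{jl}$, which are conjugate to each other by permutation matrices. If they have bounded orbits, then so does $N_2$. Otherwise each $U_{jl}$ fixes a unique boundary point $\xi_{jl}$. For distinct $j, l, h$, the group $U_{jl}$ commutes with $U_{jh}$ and $U_{hl}$, so $\xi_{jl} = \xi_{jh} = \xi_{hl}$. Thus all these points coincide, and $N_2$ fixes a boundary point. The associated homogeneous Busemann quasimorphism is non-zero on every loxodromic element \cite[Section 3]{CCMT}. It vanishes by Theorem \ref{bc}(3), so $N_2$ has NL.
\end{proof}

\subsection{The ring}

Let $Q$ be as in Theorem \ref{second}, with a finite symmetric generating set $\Sigma$. Choose an approximation $Q \to Q_i$ such that the image of $\Sigma$ generates $Q_i$, and choose primes $m_1 < m_2 < \cdots$. We apply the notation of Section \ref{s:lef}, with $n = 5$, to the product approximation
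\[L = Q \times \Z \longrightarrow L_i = Q_i \times \Z/m_i\Z.\]
Let $t_i \in A_i$ be translation by the generator of $\Z$. Let $p_i$ and $\eps_i$ be the coordinate projections onto $k[Q_i \times \{0\}]$ and onto the line spanned by the identity of $L_i$. Define $\tilde R \leq \prod_i A_i$ to be the unital subring generated by the sequences
\[(t_i)_i, \quad (t_i^{-1})_i, \quad (p_i)_i, \quad (\eps_i)_i, \quad (p_i\lambda_i(s))_i \quad (s \in \Sigma).\]
Let $R$ be its image in $\cM$, and let $t, p, \eps \in R$ be the images of the corresponding sequences. Let $D$ be the ring generated by $p$, $\eps$ and the $p\lambda(s)$; it has unit $p$. The next lemma shows that $R$ is a matrix wreath product in the spirit of \cite{AAJZ}.

\begin{lemma}
\label{ring}
The following hold.
\begin{enumerate}
\item The ring $\tilde R$ contains $A$.
\item The set $I = \sum_{a,b \in \Z} t^a D t^{-b}$ is an ideal of $R$, isomorphic to the ring of finitely supported $\Z \times \Z$ matrices over $D$. The quotient $R/I$ is the Laurent polynomial ring $k[t^{\pm 1}]$.
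\item For $q \in Q$ we have $\rho(q)R\rho(q)^{-1} = R$, and $\rho(q) \in R$ only if $q = 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operator $p_i$ commutes with $\lambda_i(s)$, and $p_i\eps_i = \eps_i p_i = \eps_i$. So multiplying $\eps_i$ on both sides by the other generators produces all matrix units of $A_i$, and $\tilde R$ maps onto $A_i$. The sequence $(\eps_i t_i^{m_j} \eps_i)_i$ is non-zero exactly in coordinate $j$. Hence $\tilde R \cap A_j$ is a non-zero ideal of the simple ring $A_j$.

(2) For $a \neq 0$ we have $pt^ap = 0$ in $\cM$. So the elements $t^a d t^{-b}$ multiply as matrices with the single entry $d$ in position $(a,b)$, and the entry of $r \in I$ in that position is recovered as $pt^{-a}rt^bp$. The set $I$ is stable under multiplication by the generators of $R$, and every element of $R$ has the form $f(t) + r$ with $f$ a Laurent polynomial and $r \in I$. If $f(t) \in I$, then $f(t)t^bp = 0$ for large $b$. Multiplying on the left by $pt^{-a-b}$ shows that the coefficient of $t^a$ in $f$ vanishes, for every $a$.

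(3) The element $\rho(q)$ commutes with $t$, $p$ and the $\lambda(s)$. By \eqref{units},
\[\rho(q)\eps\rho(q)^{-1} = p\lambda(q^{-1}) \cdot \eps \cdot p\lambda(q) \in D.\]
Applying this to $q$ and $q^{-1}$ gives the first statement. Suppose that $\rho(q) = f(t) + r$ with $r \in I$. For $x = (1,b) \in L$ with $b$ large, $r\eps_{x,x} = 0$. Hence $\eps_{(q^{-1},b),x} = f(t)\eps_{x,x}$, and the right-hand side lies in the span of the $\eps_{(1,a),x}$, $a \in \Z$. So $q = 1$.
\end{proof}

\subsection{Proof of Theorem \ref{second}}

Put $N = E_5(\tilde R) \leq \Pi$. It is finitely generated by Theorem \ref{EJ}. It contains $B$ by Lemma \ref{ring}(1), and $N/B = E_5(R)$. By Lemma \ref{ring}(3), the scalar group $\rho(Q) \cong Q$ normalises $E_5(R)$ and meets it trivially. Proposition \ref{criterion} gives the admissible sequence. We prove the other two statements by dividing $N$ into three layers.

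\medskip

\emph{The layers.} Put $\Omega = \{1,\ldots,5\} \times \Z$. By Lemma \ref{ring}(2), $M_5(I)$ is the ring of finitely supported $\Omega \times \Omega$ matrices over $D$. So the kernel of $\GL_5(R) \to \GL_5(R/I)$ is the stable general linear group of $D$, indexed by $\Omega$. Let $J$ be its elementary subgroup. By Whitehead's lemma \cite[\S 3]{Mil}, $J$ is perfect and is the commutator subgroup of this kernel. In particular $J$ is normal in $\GL_5(R)$.

The group $J$ is generated by the $e_{jl}(r)$ with $r \in I$. Indeed, each of these is a product of elementary matrices over $D$. Conversely, an elementary matrix over $D$ with indices $(j,a)$ and $(l,b)$ has this form if $j \neq l$, and is a commutator of two such matrices if $j = l$. Therefore $J \leq E_5(R)$, and the class of $e_{jl}(r)$ modulo $J$ depends only on $r + I$. We obtain surjections
\[\St_5(k[t^{\pm 1}]) \longrightarrow E_5(R)/J \longrightarrow \Delta.\]
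Their composition is an isomorphism by Proposition \ref{laurent}, so $E_5(R)/J \cong \Delta$. The three layers of $N$ are $B$, $J$ and $\Delta$.

\medskip

\emph{Bounded cohomology.} In characteristic two, a transposition matrix is a product of three elementary matrices. So $J$ contains all finitary permutations of $\Omega$. A finitely generated subgroup of $J$ is supported on a finite set $F \subset \Omega$, and for every $m$ there is a finitary permutation $\pi$ with $F, \pi F, \ldots, \pi^m F$ disjoint. Hence $\cw(J) \leq 2$ by Lemma \ref{displace}, and $H^2_b(J) = 0$ by Theorem \ref{bc}(4). Since $H^2_b(\Delta) = 0$, parts (1) and (2) of that theorem give $H^2_b(N) \cong H^2_b(E_5(R)) = 0$.

\medskip

\emph{Lengths in $J$.} Let $g, g' \in J$ be supported on $\{1,\ldots,5\} \times [-m,m]$, with $m \geq 1$. For $2 \leq j \leq 5$, let $\pi_j$ exchange $(j,a)$ with $(1, a + 3mj)$ for all $|a| \leq m$. Then $\pi_j = e_{1j}(r)e_{j1}(r')e_{1j}(r)$, where
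\[r = \sum_{|a| \leq m} t^{a+3mj} p\, t^{-a}, \qquad r' = \sum_{|a| \leq m} t^{a} p\, t^{-a-3mj}.\]
So $\pi_2\pi_3\pi_4\pi_5$ has length at most $12$. It conjugates $g$ and $g'$ to matrices supported on $\{1\} \times \Z$, that is, of the form $\diag(u,1,1,1,1)$ with $u \in R^\times$. By \eqref{whitehead}, $[g,g']$ has length at most $12 + 18 + 12$. Every element of $J$ thus has length at most $84$ in $E_5(R)$.

\medskip

\emph{Lengths in $B$.} We use block Gaussian elimination, as in \cite{Kas}. The matrix algebra $A_i$ has stable rank one: if $a_1, \ldots, a_h$ generate it as a left ideal, then some $a_h + \sum_{j < h} c_j a_j$ is a unit. Given a matrix in $\GL_h(A_i)$ with $h \geq 2$, we can therefore make its last diagonal entry a unit with $h - 1$ row operations. Two more make it equal to $1$, and $2(h-1)$ row and column operations clear the rest of the last row and column.

Doing this for $h = 5,4,3,2$ reduces any element of $B_i$ to $\diag(u,1,1,1,1)$ in at most $38$ operations. The unit $u$ is a commutator by Theorem \ref{thompson}, so by \eqref{whitehead} every element of $B_i$ has length at most $56$. Inserting trivial factors, we may write it as a product of $20 \cdot 56$ elementary matrices whose positions follow a fixed pattern, independent of $i$ and of the element. Working in all coordinates at once, every element of $B$ is a product of $20 \cdot 56$ matrices $e_{jl}(r)$ with $r \in A \subset \tilde R$.

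\medskip

Lengths in $\Delta$ are bounded by Proposition \ref{laurent}. Elementary matrices lift along $\tilde R \to R \to R/I$, so the sum of the three bounds is a bound for lengths in $N$. \qed

\subsection{Kazhdan overgroups}

The same tools answer the question of Kionke and Schesler.

\begin{theorem}
\label{amenableT}
There is a Grothendieck pair $N \to T$ in which $N$ is an amenable torsion group and $T$ has property (T).
\end{theorem}

\begin{proof}
Let $N$ be given by Lemma \ref{fg} for $L = S$ and $n = 3$. It is amenable and torsion. The group $N/B = \Phi\lambda(S)$ is generated by two infinite simple groups, so it has no finite quotients.

Fix $1 \neq g \in S$. For large $i$ the permutation $\lambda_i(g)$ has no fixed points in $L_i$, so $\lambda_i(g) - 1$ has rank at least $|L_i|/2$. Hence there are $a, b, c, d \in \cM$ with
\begin{equation}
\label{one}
a(\lambda(g) - 1)b + c(\lambda(g) - 1)d = 1.
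\end{equation}
Let $\tilde R \leq \prod_i A_i$ be the unital ring generated by lifts of $a, b, c, d$ and by the entries of a finite symmetric generating set of $N$. It contains the entries of all elements of $N$. So it contains $A$, and $R = \tilde R/A$ contains $\cF$ and $\lambda(S)$. The group $T = E_3(\tilde R)$ has property (T) and contains $B$. The quotient $T/B = E_3(R)$ contains $\Phi$, which is generated by the $e_{jl}(r)$ with $r \in \cF$. It contains $\lambda(S)$ by \eqref{whitehead}, since $S$ is perfect. Thus $N \leq T$.

Consider a finite quotient of $E_3(R)$. By \eqref{steinberg}, the set of $r$ such that $e_{jl}(r)$ dies in it is a two-sided ideal $\mathfrak{a}$ of finite index, independent of $j$ and $l$. The image of $S$ in $(R/\mathfrak{a})^\times$ is trivial, so $\lambda(g) - 1 \in \mathfrak{a}$, and \eqref{one} gives $\mathfrak{a} = R$. So $T/B$ has no finite quotients either. By Lemma \ref{frame}, the inclusions $N \leq T \leq \Pi$ identify both $\widehat N$ and $\widehat T$ with $\Pi$.
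\end{proof}

\section{Concluding remarks}
\label{s:remarks}

On the choice of quotient:

\begin{remark}
Theorem \ref{second} needs no hypothesis on $H_2(Q;\Z)$, but it does need $Q$ to be LEF. If one only wants a kernel with property (T), any finitely presented $Q$ can occur as the quotient. As in \cite[Section 4.3]{FF}, Arenas' Rips construction gives $1 \to K \to \Gamma \to Q \to 1$, with $\Gamma$ residually finite and $K$ finitely generated and perfect. Inside the residually finite group $\GL_3(k[\Gamma])$, the scalar group $\Gamma$ normalises the Kazhdan group $N = E_3(k[K])$. By \eqref{whitehead} we have $N \cap \Gamma = K$, so $N\Gamma/N \cong Q$. If $Q$ has no finite quotients and $H_2(Q;\Z) = 0$, then $N \to N\Gamma$ is a Grothendieck pair by \cite[Theorem A]{Bri10}. This argument says nothing about the quasimorphisms of $N$.
\end{remark}

On torsion and free subgroups:

\begin{remark}
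The groups of \cite[Theorem 4.1]{FF} are torsion-free. We do not recover this feature, since all of the groups in our Main Theorem contain $B$. Also, $N_2$ maps onto $\Delta$, so it contains non-abelian free subgroups. We do not know whether the subgroup in the Main Theorem can have property (T) and no such subgroups.
\end{remark}

On stronger finiteness conditions:

\begin{remark}
A homogeneous quasimorphism vanishes on torsion elements, so it vanishes on any group that is a product of finitely many torsion subgroups. The second pair therefore shows that being a product of finitely many abelian torsion subgroups is not a profinite invariant. The corresponding question for cyclic subgroups, that is, for bounded generation \cite[Remark 5.2]{FF}, is not addressed by our method. Nor do we know whether the Main Theorem holds with finitely presented groups.
\end{remark}

\footnotesize

\begin{thebibliography}{CCMT15}

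\bibitem[AAJZ19]{AAJZ} A.~Alahmadi, H.~Alsulami, S.~K.~Jain and E.~Zelmanov, \emph{Matrix wreath products of algebras and embedding theorems}, Trans. Amer. Math. Soc. 372 (2019).

\bibitem[Aka12]{Aka} M.~Aka, \emph{Profinite completions and Kazhdan's property (T)}, Groups Geom. Dyn. 6 (2012).

\bibitem[BGL22]{BGL} L.~Bartholdi, T.~Groth and I.~Lysenok, \emph{Commutator width in the first Grigorchuk group}, Groups Geom. Dyn. 16 (2022).

\bibitem[Bav91]{Bav} C.~Bavard, \emph{Longueur stable des commutateurs}, Enseign. Math. 37 (1991).

\bibitem[BF02]{BF} M.~Bestvina and K.~Fujiwara, \emph{Bounded cohomology of subgroups of mapping class groups}, Geom. Topol. 6 (2002).

\bibitem[Bou95]{Bou} A.~Bouarich, \emph{Suites exactes en cohomologie born\'ee r\'eelle des groupes discrets}, C. R. Acad. Sci. Paris 320 (1995).

\bibitem[BM22]{BM} M.~Brandenbursky and M.~Marcinkowski, \emph{Bounded cohomology of transformation groups}, Math. Ann. 382 (2022).

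\bibitem[Bri10]{Bri10} M.~R.~Bridson, \emph{The Schur multiplier, profinite completions and decidability}, Bull. Lond. Math. Soc. 42 (2010).

\bibitem[Bri24]{Bri24} M.~R.~Bridson, \emph{Profinite isomorphisms and fixed-point properties}, Algebr. Geom. Topol. 24 (2024).

\bibitem[BIP08]{BIP} D.~Burago, S.~Ivanov and L.~Polterovich, \emph{Conjugation-invariant norms on groups of geometric origin}, Adv. Stud. Pure Math. 52 (2008).

\bibitem[CCMT15]{CCMT} P.-E.~Caprace, Y.~Cornulier, N.~Monod and R.~Tessera, \emph{Amenable hyperbolic groups}, J. Eur. Math. Soc. 17 (2015).

\bibitem[CLRS25]{CLRS} T.~Cheetham-West, A.~Lubotzky, A.~W.~Reid and R.~Spitler, \emph{Property FA is not a profinite property}, Groups Geom. Dyn. 19 (2025).

\bibitem[Cor13]{Cor} Y.~Cornulier, \emph{Group actions with commensurated subsets, wallings and cubings}, arXiv:1302.5982.

\bibitem[CB12]{CB} O.~Cotton-Barratt, \emph{Detecting ends of residually finite groups in profinite completions}, arXiv:1205.0271.

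\bibitem[Ech26]{Ech} D.~Echtler, \emph{Grothendieck pairs, functors and profinite invariants}, arXiv:2610.38991.

\bibitem[EK24]{EK} D.~Echtler and H.~Kammeyer, \emph{Bounded cohomology is not a profinite invariant}, Canad. Math. Bull. 67 (2024).

\bibitem[EJ10]{EJ} M.~Ershov and A.~Jaikin-Zapirain, \emph{Property (T) for noncommutative universal lattices}, Invent. Math. 179 (2010).

\bibitem[FF26]{FF} F.~Fournier-Facio, \emph{Profinite isomorphisms, stable commutator length, and fixed point properties}, arXiv:2603.12095.

\bibitem[FL23]{FFL} F.~Fournier-Facio and Y.~Lodha, \emph{Second bounded cohomology of groups acting on $1$-manifolds and applications to spectrum problems}, Adv. Math. 428 (2023).

\bibitem[FLM24]{FLM} F.~Fournier-Facio, C.~L\"oh and M.~Moraschini, \emph{Bounded cohomology of finitely generated groups: vanishing, non-vanishing, and computability}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 25 (2024).

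\bibitem[Fri17]{Fri} R.~Frigerio, \emph{Bounded cohomology of discrete groups}, Math. Surveys Monogr. 227, Amer. Math. Soc., 2017.

\bibitem[FPS15]{FPS} R.~Frigerio, M.~B.~Pozzetti and A.~Sisto, \emph{Extending higher-dimensional quasi-cocycles}, J. Topol. 8 (2015).

\bibitem[GG04]{GG} J.-M.~Gambaudo and \'E.~Ghys, \emph{Commutators and diffeomorphisms of surfaces}, Ergodic Theory Dynam. Systems 24 (2004).

\bibitem[Gen19]{Gen} A.~Genevois, \emph{Hyperbolic and cubical rigidities of Thompson's group $V$}, J. Group Theory 22 (2019).

\bibitem[Gri84]{Gri} R.~I.~Grigorchuk, \emph{Degrees of growth of finitely generated groups and the theory of invariant means}, Izv. Akad. Nauk SSSR Ser. Mat. 48 (1984).

\bibitem[GM14]{GM} R.~Grigorchuk and K.~Medynets, \emph{On algebraic properties of topological full groups}, Sb. Math. 205 (2014).

\bibitem[JM13]{JM} K.~Juschenko and N.~Monod, \emph{Cantor systems, piecewise translations and simple amenable groups}, Ann. of Math. 178 (2013).

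\bibitem[vdK76]{vdK} W.~van der Kallen, \emph{Injective stability for $K_2$}, Ann. Sci. \'Ecole Norm. Sup. 9 (1976).

\bibitem[Kas07]{Kas} M.~Kassabov, \emph{Universal lattices and unbounded rank expanders}, Invent. Math. 170 (2007).

\bibitem[KN06]{KN} M.~Kassabov and N.~Nikolov, \emph{Cartesian products as profinite completions}, Int. Math. Res. Not. (2006).

\bibitem[KS23a]{KS1} S.~Kionke and E.~Schesler, \emph{Amenability and profinite completions of finitely generated groups}, Groups Geom. Dyn. 17 (2023).

\bibitem[KS23b]{KS2} S.~Kionke and E.~Schesler, \emph{From telescopes to frames and simple groups}, arXiv:2304.09307.

\bibitem[L\"oh17]{Loh} C.~L\"oh, \emph{A note on bounded-cohomological dimension of discrete groups}, J. Math. Soc. Japan 69 (2017).

\bibitem[LMU16]{LMU} I.~Lysenok, A.~Miasnikov and A.~Ushakov, \emph{Quadratic equations in the Grigorchuk group}, Groups Geom. Dyn. 10 (2016).

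\bibitem[Mil71]{Mil} J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Stud. 72, Princeton Univ. Press, 1971.

\bibitem[Mim18]{Mim} M.~Mimura, \emph{An extreme counterexample to the Lubotzky--Weiss conjecture}, arXiv:1809.08918.

\bibitem[Mit84]{Mit} Y.~Mitsumatsu, \emph{Bounded cohomology and $l^1$-homology of surfaces}, Topology 23 (1984).

\bibitem[Nek18]{Nek} V.~Nekrashevych, \emph{Palindromic subshifts and simple periodic groups of intermediate growth}, Ann. of Math. 187 (2018).

\bibitem[Neu37]{Neu} B.~H.~Neumann, \emph{Some remarks on infinite groups}, J. London Math. Soc. 12 (1937).

\bibitem[Nic18]{Nic} B.~Nica, \emph{On bounded elementary generation for $\mathrm{SL}_n$ over polynomial rings}, Israel J. Math. 225 (2018).

\bibitem[Ope26]{OAI} OpenAI, \emph{A torsion-free hyperbolic group that is not residually finite}, preprint (2026), \texttt{github.com/openai/math}.

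\bibitem[Pyb04]{Pyb} L.~Pyber, \emph{Groups of intermediate subgroup growth and a problem of Grothendieck}, Duke Math. J. 121 (2004).

\bibitem[Qui73]{Qui} D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973.

\bibitem[Tho62]{Tho} R.~C.~Thompson, \emph{Commutators of matrices with coefficients from the field of two elements}, Duke Math. J. 29 (1962).

\bibitem[VG98]{VG} A.~M.~Vershik and E.~I.~Gordon, \emph{Groups that are locally embeddable in the class of finite groups}, St. Petersburg Math. J. 9 (1998).

\end{thebibliography}

\end{document}
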